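\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\mom}{\mathrm{mom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\Seq}{\mathcal{S}}

\begin{document}

\title[Existence of promotion operators and affine structures]
{On the existence of promotion operators and affine structures on simply-laced crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

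\begin{abstract}
A promotion operator supplies the $0$-arrows that turn a crystal of type $A_n$ into an affine
crystal. We determine all finite type $A_n$ crystals on which such an operator exists: they are the
direct sums of tensor products of crystals of rectangular shape. More generally, we prove that the
classical character of every finite regular crystal of simply-laced affine type is a sum of products
of Kirillov--Reshetikhin characters. The crystal need not be simple, connected, or the crystal of a
module. This proves the first assertion of a conjecture of Bandlow, Schilling and Thi\'ery at the
level of classical crystals, and gives a purely combinatorial counterpart of Kashiwara's conjecture
on good crystals.
\end{abstract}

\maketitle

\section{Introduction}

Which crystals of a simple Lie algebra can be completed to affine crystals by adding $0$-arrows?
In type $A_n$ the usual way to obtain $0$-arrows is to rotate the classical ones. Throughout, a
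\emph{classical crystal} is a finite direct sum of highest weight crystals $B(\lambda)$, and weights
of type $A_n$ are taken modulo $(1,\dots,1)$.

\begin{definition}[\cite{BST}]
A \emph{promotion operator} on a classical crystal $B$ of type $A_n$ is a map $\pr:B\to B$ that
rotates the coordinates of the weight one step to the right, satisfies $\pr^{n+1}=\mathrm{id}$, and
conjugates $e_i,f_i$ into $e_{i+1},f_{i+1}$ for $1\le i<n$.
\end{definition}

The question makes sense without any diagram symmetry. Fix an irreducible simply-laced root system
$\Delta$ of rank $n\ge2$, with all roots of square length $2$. Let $\alpha_r$ and $\omega_r$, for
$r\in I_0=\{1,\dots,n\}$, be its simple roots and fundamental weights, $P$ its weight lattice and
$\theta$ its highest root. Put $I=I_0\cup\{0\}$ and $\alpha_0=-\theta$.

\begin{definition}
A \emph{regular affine crystal} is a finite crystal with weights in $P$ and operators $e_i,f_i$ for
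$i\in I$, whose restriction to each proper subset of $I$ is a direct sum of highest weight crystals.
Its restriction to $I_0$ is its \emph{underlying classical crystal}.
\end{definition}

A promotion operator gives a regular affine crystal by setting $f_0=\pr^{-1}\circ f_1\circ\pr$,
because the powers of $\pr$ carry $I_0$ to every set $I\setminus\{i\}$. The crystal base of a
finite-dimensional module over the quantum affine algebra, when it exists, is another example.

Bandlow, Schilling and Thi\'ery~\cite{BST}, building on Haiman~\cite{Ha} and Shimozono~\cite{Sh},
showed that $B(\lambda)$ has a promotion operator exactly when $\lambda=k\omega_r$ is a rectangle.
They also found all promotion operators on a product of two rectangles. They conjectured
\cite[Conjecture 1.4]{BST} that a promotion operator on a tensor product of highest weight crystals
always comes from an isomorphism with a direct sum of tensor products of rectangles. We prove that
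such an isomorphism exists for every crystal with a promotion operator, tensor product or not.

\begin{theorem}\label{thm.A}
For a classical crystal $B$ of type $A_n$ with $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $B$ has a promotion operator;
\item $B$ underlies a regular affine crystal;
\item $B$ is isomorphic to a direct sum of tensor products of crystals $B(k\omega_r)$.
\end{enumerate}
\end{theorem}

This is a case of our main result. Let $W^{(r)}_k$ be the Kirillov--Reshetikhin module of highest
weight $k\omega_r$. For a tuple of partitions $\mu=(\mu^{(r)})_{r\in I_0}$, let $W_\mu$ be the tensor
product with one factor $W^{(r)}_k$ for each part $k$ of each $\mu^{(r)}$.

\begin{theorem}\label{thm.main}
Let $B$ be a regular affine crystal of type $A_n^{(1)}$ $(n\ge2)$, $D_n^{(1)}$ or $E_n^{(1)}$. Then
the underlying classical crystal of $B$ is that of a direct sum of modules $W_\mu$. Equivalently,
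the character of $B$ is a polynomial with nonnegative integer coefficients in the characters of the
$W^{(r)}_k$.
\end{theorem}

The proof constructs the summands. It gives a bijection between the classically highest weight
elements of $B$ and a disjoint union of sets of rigged configurations
(Theorem~\ref{thm.bijection}).

Kashiwara~\cite{Ka05} conjectured that every good crystal is a tensor product of
Kirillov--Reshetikhin crystals. A good crystal is by definition simple and the crystal of a module.
Theorem~\ref{thm.main} shows that the Kirillov--Reshetikhin characters are already forced by
regularity, which is a local condition on the graph.

\begin{remark}
Both theorems describe the underlying classical crystal. We do not assert that the given promotion
operator, or the given $0$-arrows, correspond to the canonical ones under the isomorphism. Thus we
do not prove the two conjectures in their original form.
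\end{remark}

The earlier results that we know of start from a prescribed classical crystal. Besides~\cite{BST},
Denton~\cite{De} studied products of two crystals of type $A_1$. Jang and Scrimshaw~\cite{JS}
recently constructed the affine structure on $B(k\omega_r)$, for minuscule $\omega_r$, in terms of
Lusztig data.

Our method is to let an arbitrary $B$ act on Lusztig data spread over all alcoves, and to study this
action by soliton scattering. Several ingredients have precedents. Solitons governed by Lusztig's
piecewise-linear moves on infinite reduced words were studied in type $A$ by Glick, Inoue and
Pylyavskyy~\cite{GIP}. Hatayama, Kuniba and Takagi~\cite{HKT} factored box-ball dynamics into simple
reflections. The use of rigged configurations as scattering data is due to Kuniba, Okado, Sakamoto,
Takagi and Yamada~\cite{KOSTY}. Treating the Lusztig data for all reduced words at once is the point
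of view of Mirkovi\'c--Vilonen polytopes~\cite{BKT}.

In Section~\ref{sec.review} we review rigged configurations and prove a lemma about them in rank
one. Section~\ref{sec.patterns} introduces Lusztig patterns, lets crystals act on them, and
parametrizes them by rigged configurations. Section~\ref{sec.proof} contains the proof of
Theorem~\ref{thm.main}. In Section~\ref{sec.consequences} we deduce Theorem~\ref{thm.A} and give
examples.

\section{Review of crystals and rigged configurations}\label{sec.review}

\subsection{Crystal operations}
``Highest weight'' always refers to $I_0$. Write $t_+=\max(t,0)$ and
$f_i^{\max}b=f_i^{\varphi_i(b)}b$. We order tensor factors as Kashiwara does, which is opposite
to~\cite{BST}. Thus
\begin{equation}\label{eq.tensor}
\begin{aligned}
\varepsilon_i(b\otimes z)&=\varepsilon_i(b)+(\varepsilon_i(z)-\varphi_i(b))_+,\\
f_i^{\max}(b\otimes z)&=f_i^{(\varphi_i(b)-\varepsilon_i(z))_+}b\otimes f_i^{\max}z .
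\end{aligned}
\end{equation}
The affine Weyl group $W$ acts on any regular affine crystal, with $s_i$ reversing each
$i$-string~\cite{Ka94}.

\subsection{Rigged configurations}
For partitions $\zeta,\eta$ put $Q_k(\zeta)=\sum_i\min(k,\zeta_i)$ and
$\langle\zeta,\eta\rangle=\sum_{i,j}\min(\zeta_i,\eta_j)$. Let $m_k(\zeta)$ be the number of parts
equal to $k$. We write $r\sim s$ for adjacent nodes of $I_0$.

A \emph{string} has a color $r\in I_0$, a length $k\ge1$ and a rigging $j\in\ZZ$. A \emph{rigged
configuration} $J$ is any finite multiset of strings. Its \emph{shape} $\nu=(\nu^{(r)})$ lists the
lengths in each color, and $J^{(r)}_k$ is the multiset of riggings of color $r$ and length $k$. The
\emph{vacancy numbers} are
\[
p^{(r)}_k(\mu,\nu)=Q_k(\mu^{(r)})-2Q_k(\nu^{(r)})+\sum_{s\sim r}Q_k(\nu^{(s)}).
\]
They vanish at $k=0$, are constant for large $k$, and satisfy
\begin{equation}\label{eq.second}
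2p^{(r)}_k-p^{(r)}_{k-1}-p^{(r)}_{k+1}=m_k(\mu^{(r)})-2m_k(\nu^{(r)})+\sum_{s\sim r}m_k(\nu^{(s)}).
\end{equation}
Let $\RC(\mu)$ be the set of $J$ in which every string satisfies $0\le j\le p^{(r)}_k(\mu,\nu)$.
The following fact is standard.

\begin{lemma}\label{lem.vacancy}
If $J\in\RC(\mu)$, then $p^{(r)}_k(\mu,\nu)\ge0$ for all $r$ and $k$.
\end{lemma}
\begin{proof}
The inequality holds when $k$ is $0$ or a part of $\nu^{(r)}$. At all other $k$ the sequence
$p^{(r)}_k$ is concave by~\eqref{eq.second}, and it is eventually constant.
\end{proof}

We use two known identities. The first is the fermionic formula conjectured by Kirillov and
Reshetikhin.

\begin{theorem}[\cite{HKOTY,Na,DK}]\label{thm.fermionic}
The multiplicity of the classical irreducible module of highest weight $\lambda$ in $W_\mu$ is the
number of $J\in\RC(\mu)$ with $\lambda=\sum_r(|\mu^{(r)}|\omega_r-|\nu^{(r)}|\alpha_r)$.
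\end{theorem}

The second is Hua's formula for a Dynkin quiver. The \emph{cocharge} of $J$ is
\[
\cc(J)=\sum_r\langle\nu^{(r)},\nu^{(r)}\rangle
-\sum_{r<s,\ r\sim s}\langle\nu^{(r)},\nu^{(s)}\rangle+(\text{sum of all riggings}).
\]

\begin{theorem}[Hua~\cite{Hu}]\label{thm.hua}
Summing over all $J$ with nonnegative riggings,
\[
\sum_J q^{\cc(J)}X^{\sum_r|\nu^{(r)}|\alpha_r}=\prod_{\beta\in\Delta^+}\prod_{m\ge1}(1-q^mX^\beta)^{-1}.
\]
\end{theorem}

\subsection{The bijection in types $A_1$ and $A_2$}
Let $B^{r,k}$ be the Kirillov--Reshetikhin crystal of type $A$ and $u_{r,k}$ its highest weight
element. In type $A_1$ we drop the index $r$. A \emph{path} is a highest weight element in a tensor
product of such crystals. For each ordering of the factors prescribed by $\mu$, Kirillov, Schilling
and Shimozono~\cite{KSS} give a weight-preserving bijection $\Phi$ from paths to $\RC(\mu)$.
See~\cite{Sc} for the formulation with crystals.

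We recall how $\Phi^{-1}$ reads off the rightmost factor. A string is \emph{singular} if its rigging
equals its vacancy number. One splits $B^{r,k}$ into $B^{r,k-1}\otimes B^{r,1}$, keeping all strings.
One splits $B^{2,1}$ into $B^{1,1}\otimes B^{1,1}$, adding a singular string of color $1$ and length
$1$. To remove a factor $B^{1,1}$, put $l_0=1$, and for $r=1,2,\dots$ select a shortest singular
string of color $r$ with length $l_r\ge l_{r-1}$. The first $r$ for which there is none is the letter
removed, and then $l_r=\infty$. The selected strings are shortened by one and made singular again.
All other riggings are kept. This step lowers $p^{(r)}_k$ by one for $l_{r-1}\le k<l_r$.

We need three properties.
\begin{enumerate}
\item[(K1)] $\Phi$ is unchanged when factors are permuted by combinatorial $R$-matrices, which are
isomorphisms of affine crystals~\cite{KSS,Sc}.
\item[(K2)] For paths $z$ and $z'$, $\Phi(z\otimes z')$ is the union of $\Phi(z)$ and $\Phi(z')$,
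with each rigging of $\Phi(z')$ increased by the corresponding vacancy number of $\Phi(z)$. In
particular, appending $u_{r,k}$ changes nothing.
\item[(K3)] If a path of type $A_2$ has the form $\bigotimes_m f_r^{x_m}u_{r,\ell}$, then all its
strings have color $r$, and they are the strings of the $A_1$ path $\bigotimes_m f^{x_m}u_\ell$.
\end{enumerate}
For (K2), run the algorithm on the union. By Lemma~\ref{lem.vacancy}, the vacancy numbers of
$\Phi(z')$ are positive in each range $l_{r-1}\le k<l_r$, since they are about to drop. So no string
of $\Phi(z)$ in this range is singular, and the selections are those made for $\Phi(z')$ alone. For
(K3) the two algorithms agree column by column. When $r=2$, the added string of color $1$ is removed
at once.

\subsection{Sequences}
Let $\Seq$ be the set of finitely supported sequences $x=(x_m)_{m\in\ZZ}$ in $\NN$. Put
$|x|=\sum x_m$ and $(\tau x)_m=x_{m-1}$. Choose $\ell\ge|x|$, and $N,N'$ such that $x$ is supported
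on $-N<m\le N'$. Then $\bigotimes_{m=-N}^{N'}f^{x_m}u_\ell$ is a path of type $A_1$. Define
$\Phi(x)$ by taking its rigged configuration and subtracting $kN$ from each rigging of length $k$.
Let $\nu(x)$ be the shape of $\Phi(x)$, so that $|\nu(x)|=|x|$.

By (K2) this does not depend on $N$ or $N'$. It does not depend on $\ell$ by (K1), since the
$R$-matrix sends $f^pu_\ell\otimes f^qu_{\ell'}$ to $f^pu_{\ell'}\otimes f^qu_\ell$ when
$p+q\le\ell,\ell'$. Thus $\Phi$ is a bijection from $\Seq$ to all rigged configurations of one
color. It has the following properties.
\begin{enumerate}
\item[(S1)] $\tau$ adds $k$ to each rigging of length $k$.
\item[(S2)] $x$ vanishes on $m\le0$ if and only if all riggings are nonnegative. It vanishes on
$m\ge0$ if and only if each rigging of length $k$ is at most $-2Q_k(\nu(x))$.
\item[(S3)] If $x$ is supported on $m<c$ and $y$ on $m>c$, then $\Phi(x+y)$ is the union of $\Phi(x)$
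and $\Phi(y)$, with the riggings of length $k$ in $\Phi(y)$ lowered by $2Q_k(\nu(x))$.
\item[(S4)] $\sum_m mx_m=\cc(\Phi(x))$.
\end{enumerate}
Here (S1) is clear, (S2) is the bijectivity of $\Phi$ for $N=0$ and for $N'=-1$, and (S3) is (K2).
Property (S4) expresses that $\Phi$ preserves statistics. Directly, suppose a letter $2$ is removed
at position $m$ by shortening a string of length $l$, and let $t$ count the strings of length at
least $l$. Then the rigging drops by $m+1-2t$, and $\langle\nu,\nu\rangle$ drops by $2t-1$.

For a partition $\zeta$, let $S_\zeta:\Seq\to\Seq$ add $Q_k(\zeta)$ to each rigging of length $k$.
Write $S_l=S_{(l)}$ and $S_0=\mathrm{id}$. These bijections commute with each other and with $\tau$.

\begin{lemma}[Deletion Lemma]\label{lem.deletion}
Let $x\in\Seq$ and $\nu=\nu(x)$. Let $\mu$ be a partition such that, for every $k$, each rigging of
length $k$ is at most $p_k=Q_k(\mu)-2Q_k(\nu)$.
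\begin{enumerate}
\item We have $|\mu|-2|\nu|\ge-2\sum_{m\le0}x_m$.
\item Suppose that $|\mu|\ge2|\nu|$, that $\mu$ has a part $k$, and that $\Phi(x)$ has a string of
length $k$ with rigging $p_k$. Then deleting this string changes no $x_m$ with $m\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\ell$ and $N$ large and add $kN$ to the riggings of length $k$. The result is $\Phi(z\otimes c)$
for some $z\in(B^\ell)^{\otimes N}$ and $c\in\bigotimes_iB^{\mu_i}$. By (K2), the paths
\[
z\otimes c\otimes u_\ell^{\otimes N}\qquad\text{and}\qquad
\bigotimes_{m=-N}^{N-1}f^{x_m}u_\ell\otimes\bigotimes_iu_{\mu_i}
\]
have the same rigged configuration. By (K1) they are related by $R$-matrices that do not touch the
first $N$ factors. Hence
\begin{equation}\label{eq.cut}
z=\bigotimes_{m=-N}^{-1}f^{x_m}u_\ell,\qquad \varepsilon(c)=x_0,\qquad
\varphi(c)-\varepsilon(c)=|\mu|-2\sum_{m\ge0}x_m .
\end{equation}
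Part (1) follows from $\varphi(c)\ge0$.

For (2), put a factor $B^k$ last. Splitting it raises the vacancy numbers of all lengths less than
$k$, so the given string is a shortest singular one. It is selected and becomes singular of length
$k-1$, and the last factor becomes $B^{k-1}$. Repeating this shows that $c=c'\otimes f^ku_k$, and
that $z\otimes c'$ corresponds to the configuration with the string deleted. Since $|\mu|\ge2|\nu|$,
we have $\varphi(c)\ge\varepsilon(c)$, so $\varphi(c')-\varepsilon(c')\ge k$. Therefore
$\varepsilon(c')=\varepsilon(c)$ by~\eqref{eq.tensor}. Now apply~\eqref{eq.cut} to both sequences.
\end{proof}

\section{Lusztig patterns}\label{sec.patterns}

\subsection{Alcoves and patterns}
For $\xi$ in the real span of $\Delta$ put $\xi_r=(\xi,\alpha_r)$. The \emph{walls}
$H_{\beta,m}=\{\xi\mid(\xi,\beta)=m\}$, for $\beta\in\Delta^+$ and $m\in\ZZ$, cut this space into
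alcoves. The facets of alcoves are called \emph{panels}. Let $A^+$ be the alcove on which
$0<(\xi,\beta)<1$ for all $\beta\in\Delta^+$, and let $A^-=-A^+$. We identify $s_i$ with the
reflection in the wall of $A^-$ whose outward normal is $\alpha_i$. The panel between $wA^-$ and
$ws_iA^-$ has \emph{type} $i$. Its normal pointing out of $wA^-$ is $\bar w\alpha_i$, where $\bar w$
is the linear part of $w$.

A gallery of alcoves is \emph{ascending} if each step crosses a wall $H_{\beta,m}$ in the direction
of $\beta$. Write $A\le A'$ if there is an ascending gallery from $A$ to $A'$. The ascending
galleries from $A$ to $A'$ are then exactly the minimal ones, so they are connected by braid moves.
A \emph{track} is a doubly infinite ascending gallery $(A_j)$ that crosses every wall. Each alcove
$A$ satisfies $A_{-j}\le A\le A_j$ for large $j$.

Around a face of codimension two there is a lowest and a highest alcove, and two ascending galleries
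join them. Either they cross two orthogonal walls, or they cross three walls, with roots in the
orders $(\beta,\beta+\gamma,\gamma)$ and $(\gamma,\beta+\gamma,\beta)$.

\begin{definition}
A \emph{pattern} is a labeling of all panels by $\NN$, with finitely many nonzero labels on some
track, that obeys the following rule at each face of codimension two. For two walls, the two panels
in each wall have equal labels. For three walls, the labels along the two galleries are related by
\begin{equation}\label{eq.rule}
(p,q,t)\longleftrightarrow\bigl(q+t-\min(p,t),\ \min(p,t),\ p+q-\min(p,t)\bigr).
\end{equation}
A pattern \emph{vanishes below} $A$ if it is zero on all panels between alcoves $\le A$.
\emph{Vanishing above} $A$ is defined in the same way.
\end{definition}

Patterns are preserved by translations in $P$ and by $\xi\mapsto-\xi$. The wall of a simple root is
never the middle one of three, and $(p,0,0)\leftrightarrow(0,0,p)$. So for $x\in\Seq$ there is a
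pattern $a^r(x)$ with label $x_m$ on all of $H_{\alpha_r,m}$ and $0$ elsewhere.

\begin{lemma}\label{lem.extension}
Restriction to any track is a bijection from patterns to finitely supported labelings of that track.
If the labels before (after) an alcove $A$ of the track are zero, then the pattern vanishes below
(above) $A$.
\end{lemma}
\begin{proof}
The rule is the tropical form of the braid relations among the Chevalley generators of the
Kac--Moody group. For a reduced word, a product of these generators with positive parameters
determines its parameters. Hence a closed sequence of braid moves acts trivially on
labels~\cite{Lu}. So labels on one ascending gallery from $A_{-j}$ to $A_j$ determine labels on all
of them. Two such galleries through the same panel differ by moves before and after that panel, so
each panel receives a single label. Now let $j\to\infty$. Zero labels extend by zero, which gives the
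last assertion. It follows that a pattern has finite support on every track.
\end{proof}

Attach to a panel in $H_{\beta,m}$ with label $p$ the affine function $p\,((\xi,\beta)-m)$. The rule
preserves the sum of these functions along a gallery. Therefore the \emph{content}
$\cont(a)=\sum p\beta$ and the \emph{moment} $\mom(a)=\sum pm$ of a pattern $a$, summed along a
track, do not depend on the track.

\subsection{The action of a crystal}
Let $B$ be a regular affine crystal. A \emph{transport} consists of two patterns, the \emph{input}
and the \emph{output}, together with a \emph{state} in $B$ at each alcove. We require that an
ascending step across a panel of type $i$, with input $p$ and output $p'$, changes the state from $b$
to $b'$, where
\begin{equation}\label{eq.step}
b'=f_i^{(\varphi_i(b)-p)_+}b,\qquad p'=\varepsilon_i(b)+(p-\varphi_i(b))_+ .
\end{equation}
The map $(b,p)\mapsto(b',p')$ is a bijection of $B\times\NN$. Its inverse is given by the same
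formulas with $e_i,f_i$ and $\varepsilon_i,\varphi_i$ exchanged. For $A=wA^-$ put
$\wt_A(b)=\bar w\,\wt(b)$. If the step goes from $A$ to $A'$ across $H_{\beta,m}$, then
\begin{equation}\label{eq.weight}
\wt_{A'}(b')=\wt_A(b)+(p'-p)\beta .
\end{equation}
Indeed, both sides exceed $\wt_A(b)$ by $(\varepsilon_i(b)-\min(p,\varphi_i(b)))\beta$.

\begin{lemma}\label{lem.transport}
States, inputs and outputs along a track that satisfy~\eqref{eq.step}, with finitely many nonzero
labels, extend uniquely to a transport.
\end{lemma}
\begin{proof}
Extend the input to a pattern, and propagate the state from $A_{-j}$ along ascending galleries. We
must show that the two galleries around a face of type $\{i,i'\}$ give the same final state, and
outputs that obey the rule. This is clear if $i$ and $i'$ are not adjacent. Otherwise call them $1$
and $2$.

The \emph{Lusztig data} of an element $z$ of a classical $A_2$ crystal, along the word $121$, are
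$\varepsilon_1(z)$, $\varepsilon_2(f_1^{\max}z)$ and $\varepsilon_1(f_2^{\max}f_1^{\max}z)$.
Let $z$ be a tableau with $p$ twos and $q$ threes in its first row and $t$ threes in its second row.
Then these data are $(p,q,t)$, and $\varepsilon_2(z)=q+(t-p)_+$. The weight determines the other two
data along $212$. So the two sets of data are related by~\eqref{eq.rule}, and every triple occurs.

Choose $z$ whose data are the inputs, and let $b$ be the initial state. By~\eqref{eq.tensor}, the
outputs along either gallery are the Lusztig data of $b\otimes z$. In both cases the final state is
the left factor of the lowest weight element in the component of $b\otimes z$.
\end{proof}

A \emph{ground state} is a transport $g$ with zero input and output. By~\eqref{eq.weight}, $\wt_A$
of its state is a constant $\lambda_g$. A step with zero input and output acts on the state by
$s_i$. So the state at $wA^-$ is $w^{-1}b$ for some $b\in B$, and there are finitely many ground
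states. At a step across $H_{\beta,m}$, a ground state has
\begin{equation}\label{eq.ground}
\varepsilon_i=0,\qquad\varphi_i=(\lambda_g,\beta).
\end{equation}
Since $B$ is finite, we can fix $M\ge1$ such that the translations in $MP$ lie in $W$ and act
trivially on $B$. They preserve the types of panels and every ground state.

\begin{remark}\label{rem.ground}
Suppose the input and output of a transport vanish on a convex union of alcoves that contains
arbitrarily large balls. Then the transport agrees there with a ground state. Indeed, its state there
is $wA^-\mapsto w^{-1}b$ for some $b$. This function is $MP$-periodic, and every panel has a
translate in the region.
\end{remark}

Consequently each transport \emph{starts from} a ground state $g$, meaning that it agrees with $g$
below some alcove. Conversely, $g$ and any input $a$ determine a transport. To see this, note that
by~\eqref{eq.weight} and the finiteness of $B$, only finitely many outputs along a track are nonzero.
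We denote the output by $T_ga$.

\begin{proposition}\label{prop.elements}
Taking the state at $A^-$ is a bijection
\[
\{(g,a)\mid a\text{ vanishes above }A^-,\ T_ga\text{ vanishes below }A^-\}\longrightarrow B.
\]
The image $b$ of $(g,a)$ has weight $\lambda_g-\cont(a)$. It is highest weight if and only if $T_ga$
vanishes below $A^+$.
\end{proposition}
\begin{proof}
Given $b$, take a track through $A^-$. Apply~\eqref{eq.step} forward with zero input, and its inverse
backward with zero output. In both directions $\wt_A$ increases with each nonzero label, so there are
finitely many of these. Lemmas~\ref{lem.extension} and~\ref{lem.transport} give the bijection, and
\eqref{eq.weight} gives the weight.

The ascending galleries from $A^-$ to $A^+$ correspond to the reduced words of the longest element of
the finite Weyl group. Every $\varepsilon_r(b)$ with $r\in I_0$ is the first output along one of
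them. If $b$ is highest weight, the successive states are extremal elements of its classical
component, and all outputs are zero.
\end{proof}

We write $a_b$ for the output $T_ga$ attached to $b$. It vanishes below $A^-$, and above $A^-$ it is
produced by the state $b$ from zero input. By~\eqref{eq.tensor}, $a_{b\otimes z}$ is produced above
$A^-$ by the state $b$ from the input $a_z$.

\subsection{Patterns at infinity}

\begin{lemma}[Localization Lemma]\label{lem.local}
For each pattern there is an integer $R$ with the following property. On every panel in a wall
$H_{\beta,m}$ with nonzero label, $|\xi_r|<R$ for all $r$ in the support of $\beta$.
\end{lemma}
\begin{proof}
Call $\gamma\in\Delta^+$ a summand of $\beta$ if $\beta-\gamma\in\Delta^+$. If $\beta$ is not simple,
the span of its summands contains every $\alpha_r$ in its support. To see this, choose $s$ with
$(\beta,\alpha_s)=1$. Then $\alpha_s$ and $\beta'=s_s\beta$ are summands. The root $\alpha_s$ is not
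a summand of $\beta'$, so the reflection $s_s$ sends summands of $\beta'$ to summands of $\beta$.
The claim follows by induction on the height.

Define $\psi$ on an alcove $A$ as the sum of the affine functions $p\,((\xi,\beta)-m)$ along a track,
up to $A$. Then $\psi$ is continuous and convex. Its gradients lie in the root lattice between $0$
and the content, so $\psi$ is the maximum of finitely many affine functions. Hence the panels with
nonzero label tile finitely many convex polyhedra $F$ of codimension one. In particular, only
finitely many walls carry nonzero labels.

Suppose that $F\subset H_{\beta,m}$, and that $\xi_r$ is unbounded on $F$ for some $r$ in the support
of $\beta$. Then $F$ has a direction of recession $v$ with $(v,\alpha_r)\ne0$. So
$\beta=\gamma+\gamma'$ for positive roots with $(v,\gamma)=-(v,\gamma')\ne0$. A generic ray in $F$
with direction $v$ crosses faces in $H_{\gamma,l}\cap H_{\gamma',m-l}$ with $|l|$ arbitrarily large.
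For large $|l|$ both of these walls have only zero labels. Then~\eqref{eq.rule} forces the adjacent
panels of $F$ to have label $0$, a contradiction.
\end{proof}

We enlarge $R$ whenever convenient. For disjoint $K,L\subset I_0$ put
\[
O(K;L)=\{\xi\mid \xi_s>R\text{ for }s\in K,\ \ \xi_s<-R\text{ for }s\notin K\cup L\}.
\]
In this region only the walls of the root subsystem $\Delta_L$ carry nonzero labels. Consider a face
of codimension two whose walls do not all belong to $\Delta_L$. At most one of them does, and it is
not a middle wall, so its label does not change across the face. Thus the labeling of $O(K;L)$ is
pulled back from a pattern for $\Delta_L$. For $L=\{r\}$ that pattern is just a sequence, which we
denote by $x^{r,K}(a)\in\Seq$.

Let $x^1,\dots,x^n\in\Seq$, and choose finite intervals containing their supports. Consider a generic
piecewise linear curve along which every $\xi_r$ increases weakly from $-\infty$ to $\infty$. We call
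its track \emph{sorted} if $\xi_r$ leaves its interval before $\xi_{r+1}$ enters its own, for all
$r<n$.

\begin{lemma}[Sorting Lemma]\label{lem.sort}
There is a unique pattern $a$ with $x^{r,\{1,\dots,r-1\}}(a)=x^r$ for all $r$. On every sorted track
it has label $x^r_m$ at $H_{\alpha_r,m}$ and label $0$ elsewhere. The same holds for any ordering of
the colors.
\end{lemma}
\begin{proof}
Label one sorted track in this way and let $a$ be the resulting pattern. Take a second sorted curve.
Cut both curves far out, extend them to common endpoints, and perturb them so that all coordinates
increase strictly. Parametrize both so that $\xi_r$ lies in its interval only at times in $(r-1,r)$.
Linear interpolation between the two curves preserves these properties. After a generic perturbation
it gives a sequence of braid moves. Each move involves at most one nonzero label, which lies on the
wall of a simple root and therefore stays on that wall. So $a$ has the stated labels on every sorted
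track.

Now take a generic translate of the curve from $(-\rho,\dots,-\rho)$ to $(\rho,\dots,\rho)$ that
raises $\xi_1,\dots,\xi_n$ one at a time, prolonged diagonally at both ends. For large $\rho$ it is
sorted. Also, for any given pattern and large $\rho$, the labels along it are the sequences
$x^{r,\{1,\dots,r-1\}}$ of that pattern. This proves both existence and uniqueness.
\end{proof}

\subsection{The rigged configuration of a pattern}

\begin{lemma}[Scattering Lemma]\label{lem.scatter}
Let $r\ne s$ lie outside $K$. If $r$ and $s$ are not adjacent, then $x^{r,K}=x^{r,K\cup\{s\}}$. If
$r\sim s$, then
\[
x^{r,K}=S_{\nu(x^{s,K})}\,x^{r,K\cup\{s\}}.
\]
\end{lemma}
\begin{proof}
Restrict to $O(K;\{r,s\})$. The first case is then clear. In the second we may assume that $\Delta$
has type $A_2$, with $K=\emptyset$, $s=1$ and $r=2$. We compute the patterns $a_z$ of some paths $z$.

(i) Let $u$ be a tensor product of elements $u_{r',k}$. Its weight is maximal, so $a_u=0$
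by~\eqref{eq.weight}, and $u$ is the state at $A^-$ of a ground state. Hence $a_{z\otimes u}=a_z$ and
$a_{u\otimes z}=T_ua_z$. Two paths can be given the same tensor factors by appending such elements.
So by (K1) and (K2), $a_z$ depends only on $\Phi(z)$.

(ii) A ground state with $(\lambda_g,\alpha_2)=0$ passes any input on a wall $H_{\alpha_2,m}$ to the
output, without being disturbed. This follows from~\eqref{eq.ground}. In particular,
$x^{2,\emptyset}(a_{u_{1,\ell}\otimes z})=x^{2,\emptyset}(a_z)$.

(iii) For $x$ supported on $0<m\le N$ and $\ell$ large, put
$z^1_x=\bigotimes_{m=0}^Nf_1^{x_m}u_{1,\ell}$, and define $z^2_x$ likewise. We claim that
$a_{z^1_x}=a^1(x)$. The gallery from $A^-$ to $A^-+\omega_1$ has types $1,2$ and crosses
$H_{\alpha_1,0}$ and $H_{\theta,0}$. The outputs are $x_0$ and $0$, and the $m$-th factor becomes the
row $1^{x_{m+1}}3^{\ell-x_{m+1}}$. Translation by $\omega_1$ lowers types by one modulo $3$, and
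promotion turns this row into $1^{\ell-x_{m+1}}2^{x_{m+1}}$. So the computation repeats with the
shifted sequence until the state is a ground state. The claim follows from
Lemma~\ref{lem.extension}. By symmetry $a_{z^2_x}=a^2(x)$.

(iv) Let $y$ be supported far to the right of $x$, and put $z=z^1_x\otimes z^2_y$. Follow a generic
line through $A^-$ with direction $\omega_1+\omega_2$. The state $z^1_x$ emits $x$ and reaches a
ground state before the input $a^2(y)$ begins. It then passes $y$ on, by (ii). The line is sorted, so
$x^{1,\emptyset}(a_z)=x$ and $x^{2,\{1\}}(a_z)=y$. The same holds with the colors exchanged.

Now let $a$ be any pattern, $x=x^{1,\emptyset}(a)$ and $y=x^{2,\{1\}}(a)$. The assertion is invariant
under translation by $P$. So we may assume that $x$ and $y$ are as in (iv), and then $a=a_z$ by the
Sorting Lemma. Put $y'=S_{\nu(x)}y$ and $x'=\tau^tS_{\nu(y)}^{-1}x$ with $t$ large. By (K2) and
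(K3),
\[
\Phi(u_{1,\ell}^{\otimes t}\otimes z^1_x\otimes z^2_y)=\Phi(z^2_{y'}\otimes z^1_{x'}).
\]
By (i) these two paths have the same pattern. Its sequence $x^{2,\emptyset}$ equals
$x^{2,\emptyset}(a)$ by (ii), and equals $y'$ by (iv).
\end{proof}

Let $\Phi(a)$ be the rigged configuration whose part of color $r$ is $\Phi(x^{r,\emptyset}(a))$, and
let $\nu$ be its shape. By the Scattering Lemma,
\begin{equation}\label{eq.xK}
x^{r,K}(a)=\prod_{s\in K,\ s\sim r}S_{\nu^{(s)}}^{-1}\ x^{r,\emptyset}(a).
\end{equation}

\begin{proposition}\label{prop.rc}
The map $\Phi$ is a bijection from patterns to rigged configurations, and
$\cont(a)=\sum_r|\nu^{(r)}|\alpha_r$. Moreover:
\begin{enumerate}
\item $a$ vanishes below $A^+$ if and only if all riggings are nonnegative;
\item $a$ vanishes above $A^-$ if and only if each rigging of color $r$ and length $k$ is at most
$p^{(r)}_k(\emptyset,\nu)$.
\end{enumerate}
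\end{proposition}
\begin{proof}
Bijectivity and the content follow from~\eqref{eq.xK} and the Sorting Lemma. Computing along a sorted
track with (S4) also gives $\mom(a)=\cc(\Phi(a))$.

The alcoves $\le A^+$ are those on which $(\xi,\beta)<1$ for all $\beta\in\Delta^+$. For large $R$
they include all alcoves of $O(\emptyset;\{r\})$ with $\xi_r<1$. So if $a$ vanishes below $A^+$, then
all riggings are nonnegative by (S2). For the converse we count. After $A^+$, a track through $A^+$
crosses exactly the walls $H_{\beta,m}$ with $m\ge1$. By Lemma~\ref{lem.extension}, the generating
function by content and moment of the patterns vanishing below $A^+$ is the product in
Theorem~\ref{thm.hua}. Its coefficients are finite, so the inclusion just proved is an equality. This
gives (1).

Apply (1) to the image of $a$ under $\xi\mapsto-\xi$. It says that $a$ vanishes above $A^-$ if and
only if each $x^{r,I_0\setminus\{r\}}(a)$ vanishes on $m\ge0$. By (S2) and~\eqref{eq.xK} this is (2).
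\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

Throughout this section $B$ is a regular affine crystal.

\subsection{Outline of the proof}
By Propositions~\ref{prop.elements} and~\ref{prop.rc}, the highest weight elements of $B$ correspond
to the pairs $(g,J)$, where $J=\Phi(a)$, such that
\begin{enumerate}
\item[(H1)] each element of $J^{(r)}_k$ is at most $p^{(r)}_k(\emptyset,\nu)$;
\item[(H2)] all riggings of $\Phi(T_ga)$ are nonnegative.
\end{enumerate}
Only (H2) depends on $B$. In Sections~\ref{sec.colors} and~\ref{sec.lengths} we split (H2) into
independent conditions on the multisets $J^{(r)}_k$. This is where $n\ge2$ is needed. In
Section~\ref{sec.stop} we show that each of these conditions only involves a few of the smallest
riggings, which we call the core. In Section~\ref{sec.end} we fix the cores and show that the
remaining strings range over a set $\RC(\mu)$.

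\subsection{Separation of colors}\label{sec.colors}
The pattern $a^r(x)$ is invariant under translation by $M\omega_s$ for $s\ne r$, and hence so is
$T_ga^r(x)$. By the Localization Lemma, the latter has nonzero labels only on the walls
$H_{\alpha_r,m}$. So it equals $a^r(T^r_gx)$ for some sequence $T^r_gx$. This transport agrees with
$g$ for $\xi_r\ll0$. By Remark~\ref{rem.ground} it agrees with another ground state for $\xi_r\gg0$,
which we denote by $g\cdot_rx$.

The map $T=T^r_g:\Seq\to\Seq$ commutes with $\tau^M$. Following a generic line with direction
$\omega_r$, and using~\eqref{eq.weight}, gives the following.
\begin{enumerate}
\item[(T1)] $T0=0$, and $(Tx)_c$ depends only on the $x_m$ with $m\le c$.
\item[(T2)] $\lambda_{g\cdot_rx}=\lambda_g+(|Tx|-|x|)\alpha_r$. There is a constant $D$, depending
only on $B$, such that $\bigl|\sum_{m\le c}(x_m-(Tx)_m)\bigr|\le D$ for all $x$ and $c$.
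\item[(T3)] Given $x$, we have $T^r_g(x+y)=T^r_gx+T^r_{g\cdot_rx}\,y$ for all $y$ supported far enough
to the right.
\end{enumerate}

Consider now a transport starting from $g$ with arbitrary input $a$. On $O(K;\emptyset)$ it agrees
with a ground state $g_K$, and $g_\emptyset=g$. Along a generic line with direction $\omega_r$ in
$O(K;\{r\})$, the input is that of $a^r(x^{r,K}(a))$. Therefore
\begin{equation}\label{eq.colors}
x^{r,K}(T_ga)=T^r_{g_K}\,x^{r,K}(a),\qquad g_{K\cup\{r\}}=g_K\cdot_rx^{r,K}(a).
\end{equation}
In particular, (H2) says that $T^r_g\,x^{r,\emptyset}(a)$ vanishes on $m\le0$ for each $r$.

\subsection{Separation of lengths}\label{sec.lengths}
Call $x\in\Seq$ \emph{pure of length $k$} if all its strings have length $k$.

\begin{lemma}\label{lem.commute}
Each $T^r_g$ sends pure sequences of length $k$ to pure sequences of length $k$. For each $l$, it
commutes with a positive power of $S_l$.
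\end{lemma}
\begin{proof}
Write $T=T^r_g$ and choose $s\sim r$. Let $y\in\Seq$. Apply~\eqref{eq.colors} to the patterns with
$x^{s,\emptyset}=y$ and arbitrary $x^{r,\{s\}}$. The Scattering Lemma, used for both the input and
the output, gives
\begin{equation}\label{eq.exchange}
T^r_{g\cdot_sy}=S_{\nu(T^s_gy)}^{-1}\,T\,S_{\nu(y)} .
\end{equation}

Define $y_0=0,y_1,y_2,\dots$ by adding at each step a single entry $1$ far to the right. By (S3),
(T1) and (T3), we have $\nu(y_j)=(1^j)$, and the partitions $\nu(T^s_gy_j)$ increase as multisets.
Choose $i<j$ such that $g\cdot_sy_i=g\cdot_sy_j$ and $M$ divides $t=j-i$. Let $\zeta$ consist of the
parts of $\nu(T^s_gy_j)$ left after removing those of $\nu(T^s_gy_i)$. Then $|\zeta|=t$ by (T2),
and~\eqref{eq.exchange} gives
\[
S_\zeta T=TS_1^t .
\]
Take $x$ pure of length $1$ with $|x|>D$, so that $Tx\ne0$. Since $S_1^tx=\tau^tx$, we get
$S_\zeta Tx=\tau^tTx$. So $Q_k(\zeta)=kt$ for any length $k$ occurring in $Tx$. But
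$Q_k(\zeta)\le|\zeta|=t$. Hence $k=1$ and $\zeta=(1^t)$, and $T$ commutes with $S_1^t$.

A sequence is pure of length $k$ exactly when it is fixed by $S_1^{kt}\tau^{-t}$. So $T$ preserves
this property. This holds for all colors and all ground states.

Finally, take any sequences $y_j$ with $\nu(y_j)=(l^j)$, and choose $i<j$ with
$g\cdot_sy_i=g\cdot_sy_j$. Both $T^s_gy_i$ and $T^s_gy_j$ are pure of length $l$. By (T2), the second
has $j-i$ more strings than the first. Now~\eqref{eq.exchange} shows that $T$ commutes with
$S_l^{j-i}$.
\end{proof}

Fix $g$ and $r$. A finite multiset $E$ of integers is \emph{$k$-admissible} if $T^r_gx$ vanishes on
$m\le0$, where $x$ is the pure sequence of length $k$ with riggings $E$. The empty multiset is
$k$-admissible.

\begin{proposition}\label{prop.factor}
For any $x\in\Seq$, the sequence $T^r_gx$ vanishes on $m\le0$ if and only if, for every $k$, the
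riggings of length $k$ in $\Phi(x)$ form a $k$-admissible multiset.
\end{proposition}
\begin{proof}
The map $U_l=S_l^2S_{l-1}^{-1}S_{l+1}^{-1}$ adds $1$ to the riggings of length $l$ and fixes all
others. By Lemma~\ref{lem.commute}, $T=T^r_g$ commutes with a positive power of it.

Fix $k$, and let $x'$ be the pure sequence formed by the strings of length $k$ in $\Phi(x)$. For each
other length $l$ occurring in $x$, apply a large power of $U_l$ that commutes with $T$. This does not
change the strings of length $k$ in $Tx$. By (S1)--(S3) it turns $x$ into $x'+y$, where $y$ is
supported far to the right and has no string of length $k$. By (T3), $T(x'+y)=Tx'+T'y$, where
$T'=T^r_{g\cdot_rx'}$.

Since $U_k$ fixes $y$, a power of $U_k$ fixes $T'y$. So $T'y$ has no string of length $k$. By (T1)
and (S3), the strings of length $k$ in $Tx$ are therefore exactly the strings of $Tx'$. Now apply
(S2).
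\end{proof}

\subsection{Cores}\label{sec.stop}
We keep $g$ and $r$ fixed. Put $d_0=0$. For $k\ge1$, let $d_k$ be the largest integer $d$ for which
there are $k$-admissible multisets of arbitrarily large size with all elements at most $-d$.

This is well defined, and $0\le d_k\le2D$. Indeed, a multiset of zeros is admissible by (S2) and
(T1). For the upper bound, take an admissible multiset with $t$ elements, all at most $-d$, where
$2kt\ge d$. Apply Lemma~\ref{lem.deletion}(1) to its pure sequence $x$, with $\mu=(1^{2kt-d})$.
Together with (T2) this gives $d\le2\sum_{m\le0}x_m\le2D$. We set
\[
h_k=\left\lceil\frac{d_{k-1}+d_{k+1}}2\right\rceil .
\]

\begin{lemma}[Stopping Lemma]\label{lem.stop}
Let $E$ have $t$ elements, all at most $j$, where $t+j\ge-h_k$. Then $E\cup\{j\}$ is $k$-admissible
if and only if $E$ is.
\end{lemma}
\begin{proof}
Choose $(k\pm1)$-admissible multisets $E_\pm$ with $t_\pm$ elements, all at most $-d_{k\pm1}$. Take
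first $t_+$ large and then $t_-$ large. If $k=1$, omit $E_-$. Let $x$ have riggings $E_-$,
$E\cup\{j\}$ and $E_+$ in lengths $k-1$, $k$ and $k+1$, and no other strings. Put $\nu=\nu(x)$ and
$p_l=Q_l(\mu)-2Q_l(\nu)$, where the partition $\mu$ has the following parts:
\begin{itemize}
\item $2t_+-d_{k+1}-j>0$ parts larger than $k$, so large that $|\mu|\ge2|\nu|$;
\item $2(t+1+j)+d_{k-1}+d_{k+1}$ parts equal to $k$;
\item if $k>1$, as many parts equal to $1$ as are needed to make $p_{k-1}=-d_{k-1}$.
\end{itemize}
The second number is at least $2-2h_k+d_{k-1}+d_{k+1}\ge1$. The third choice is possible because each
part $1$ raises $p_{k-1}$ by one, while without these parts $p_{k-1}\to-\infty$ as $t_-$ grows.

The first choice gives $p_{k+1}-p_k=-d_{k+1}-j$. By~\eqref{eq.second}, the second gives
$2p_k-p_{k-1}-p_{k+1}=2j+d_{k-1}+d_{k+1}$. Hence
\[
(p_{k-1},p_k,p_{k+1})=(-d_{k-1},\,j,\,-d_{k+1}).
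\]
So Lemma~\ref{lem.deletion}(2) applies. Deleting a string of length $k$ with rigging $j$ does not
change $x$ on $m\le0$. By (T1) it does not change $T^r_gx$ on $m\le0$ either. Since $E_\pm$ are
admissible, Proposition~\ref{prop.factor} finishes the proof.
\end{proof}

Call a multiset with $t\ge0$ elements a \emph{$k$-core} if all its elements are at most $-t-h_k$.
Every finite multiset $E=\{j_1\le j_2\le\cdots\}$ splits uniquely into a $k$-core, with $t$ elements
say, and a remainder whose elements are at least $-t-h_k$. Namely, $t$ is the least integer $t\ge0$
such that $t=|E|$ or $j_{t+1}\ge-t-h_k$.

\begin{lemma}\label{lem.core}\leavevmode
\begin{enumerate}
\item A multiset is $k$-admissible if and only if its $k$-core is.
\item A $k$-admissible $k$-core with $t$ elements satisfies $t+h_k\le d_k$.
\item For large $k$ we have $h_k=d_k=(\lambda_g,\alpha_r)$.
\end{enumerate}
\end{lemma}
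\begin{proof}
For (1), add the remainder to the core one element at a time, in increasing order, and use the
Stopping Lemma. For (2), add any number of copies of $-t-h_k$ to the core and use (1).

Applying (2) to the empty core gives $2d_k\ge d_{k-1}+d_{k+1}$. A bounded concave sequence of
integers is eventually constant, say equal to $d$. So $h_k=d_k=d$ for large $k$. For such $k$, (1)
and (2) show that $\{-j\}$ is admissible exactly when $j\le d$.

On the other hand, let $0\le j\le k$. By (S1), (S2) and (S4), the sequence with a single string of
length $k$ and rigging $-j$ has $x_0=j$, $x_1=k-j$ and no other nonzero entries.
By~\eqref{eq.ground}, its output at $m=0$ is $(j-(\lambda_g,\alpha_r))_+$. Hence
$d=(\lambda_g,\alpha_r)$.
\end{proof}

\subsection{The decomposition}\label{sec.end}
We now let the color vary, and write $d^{(r)}_k$ and $h^{(r)}_k$. A \emph{core configuration} for $g$
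is a rigged configuration $C$ in which every $C^{(r)}_k$ is a $k$-admissible $k$-core for $g$ and
$r$. Let $\eta$ be its shape. Put $c^{(r)}_0=0$, and for $k\ge1$ put
\[
c^{(r)}_k=h^{(r)}_k+m_k(\eta^{(r)}).
\]
By Lemma~\ref{lem.core} we have $c^{(r)}_k\le d^{(r)}_k$, and $c^{(r)}_k=(\lambda_g,\alpha_r)$ for
large $k$. Since $2h^{(r)}_k\ge d^{(r)}_{k-1}+d^{(r)}_{k+1}$, the integers
\begin{equation}\label{eq.mu}
m_k(\mu^{(r)}):=2h^{(r)}_k-c^{(r)}_{k-1}-c^{(r)}_{k+1}+\sum_{s\sim r}m_k(\eta^{(s)})
\end{equation}
are nonnegative, and they vanish for large $k$. So they define a tuple of partitions $\mu=\mu(g,C)$.

\begin{theorem}\label{thm.bijection}
There is a weight-preserving bijection from the highest weight elements of $B$ to
$\bigsqcup_{g,C}\RC(\mu(g,C))$. Here $g$ runs over the ground states of $B$, and $C$ over the core
configurations for $g$.
\end{theorem}
\begin{proof}
Fix $g$ and $C$. We have
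\begin{equation}\label{eq.Q}
Q_k(\mu^{(r)})=c^{(r)}_k+p^{(r)}_k(\emptyset,\eta).
\end{equation}
Indeed, both sides vanish at $k=0$ and are eventually constant. By~\eqref{eq.second}
and~\eqref{eq.mu} they have the same second differences.

By~\eqref{eq.colors}, Proposition~\ref{prop.factor} and Lemma~\ref{lem.core}(1), a pair $(g,J)$
satisfies (H2) exactly when the cores of the $J^{(r)}_k$ form a core configuration. Consider the $J$
whose cores form $C$. Remove $C$ from $J$, and add $c^{(r)}_k$ to each remaining rigging of color $r$
and length $k$. This is a bijection onto the set of all rigged configurations $J'$ with nonnegative
riggings. Let $\nu$ and $\kappa$ be the shapes of $J$ and $J'$. By~\eqref{eq.Q},
\[
p^{(r)}_k(\mu,\kappa)=c^{(r)}_k+p^{(r)}_k(\emptyset,\nu).
\]
So (H1) for the strings outside $C$ says exactly that $J'\in\RC(\mu)$. In that case
Lemma~\ref{lem.vacancy} gives $-c^{(r)}_k\le p^{(r)}_k(\emptyset,\nu)$ for all $r$ and $k$. The
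elements of $C^{(r)}_k$ are at most $-c^{(r)}_k$, so they satisfy (H1) as well. This proves the
bijection.

Taking $k$ large in~\eqref{eq.Q} gives
$\sum_r|\mu^{(r)}|\omega_r=\lambda_g-\sum_r|\eta^{(r)}|\alpha_r$. So the element attached to $(g,J)$
has weight
\[
\lambda_g-\sum_r|\nu^{(r)}|\alpha_r=\sum_r\bigl(|\mu^{(r)}|\omega_r-|\kappa^{(r)}|\alpha_r\bigr),
\]
which is the weight of $J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Each $\RC(\mu)$ contains the empty configuration, so there are finitely many pairs $(g,C)$. By
Theorems~\ref{thm.bijection} and~\ref{thm.fermionic}, $B$ and $\bigoplus_{g,C}W_{\mu(g,C)}$ have the
same classical highest weights with the same multiplicities.
\end{proof}

\section{Consequences and examples}\label{sec.consequences}

\subsection{Existence criteria}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We saw in the introduction that (1) implies (2). In type $A$ the module $W^{(r)}_k$ is classically
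irreducible, so (2) implies (3) by Theorem~\ref{thm.main}. Sch\"utzenberger's operator, applied to
each factor of each summand, shows that (3) implies (1); see~\cite{Sh} and~\cite[Section 3]{BST}.
\end{proof}

Direct sums and tensor products of regular affine crystals are regular. So the condition in
Theorem~\ref{thm.main} is also sufficient whenever the modules $W^{(r)}_k$ that occur have crystal
bases. In type $D$ they always do~\cite{Ok}.

\begin{corollary}
A classical crystal of type $D_n$ underlies a regular affine crystal if and only if its character is
a sum of products of Kirillov--Reshetikhin characters.
\end{corollary}

The rectangle criterion of~\cite{BST} also extends to all simply-laced types, with no symmetry
assumed.

\begin{corollary}
The crystal $B(\lambda)$ underlies a regular affine crystal if and only if $\lambda$ is zero or a
multiple of a minuscule weight.
\end{corollary}
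\begin{proof}
A tensor product of two nontrivial modules is classically reducible. The module $W^{(r)}_k$ is
classically irreducible exactly when $\omega_r$ is minuscule, and in that case it has a crystal;
see~\cite{JS} and the references there.
\end{proof}

\subsection{Examples}

\begin{example}
In type $A_n$, the only product of rectangles with highest weight $\theta$ is
$B(\omega_1)\otimes B(\omega_n)\cong B(\theta)\oplus B(0)$. So
$B(\theta)^{\oplus p}\oplus B(0)^{\oplus q}$ has a promotion operator if and only if $q\ge p$.
\end{example}

\begin{example}
We run the construction on $B=B^{1,l}\otimes B^{1,l}$ in type $A_2$, with the ground state
$g=u_{1,l}\otimes u_{1,l}$. By (K2) and the proof of the Scattering Lemma, $T^1_g=S_l^2$ and
$T^2_g=\mathrm{id}$. So $d^{(1)}_k=2\min(k,l)$ and $d^{(2)}_k=0$. We get $h^{(r)}_k=d^{(r)}_k$,
except that $h^{(1)}_l=2l-1$.

There are two core configurations: the empty one, and a single string of color $1$, length $l$ and
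rigging $-2l$. By~\eqref{eq.mu} they contribute $W^{(1)}_{l-1}\otimes W^{(1)}_{l+1}$ and
$W^{(2)}_l$, and these exhaust $B$. This is the decomposition behind the disconnected promotion
operator in~\cite[Theorem 1.2]{BST}. In particular, the construction can give several summands even
when $B$ is connected.
\end{example}

\begin{remark}
We have not treated the non-simply-laced types. There the vacancy numbers of a short node can depend
on a neighboring color only through terms $\min(k,2l)$ or $\min(k,3l)$, so the proof of
Lemma~\ref{lem.commute} does not carry over as it stands.
\end{remark}

\begin{thebibliography}{HKOTY}

\bibitem[BST]{BST} J.~Bandlow, A.~Schilling and N.~M.~Thi\'ery, \emph{On the uniqueness of promotion
operators on tensor products of type $A$ crystals}, J. Algebraic Combin. \textbf{31} (2010),
217--251; arXiv:0806.3131.

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen
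polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem[De]{De} T.~Denton, \emph{Excursions into algebra and combinatorics at $q=0$}, Ph.D. thesis,
2011; arXiv:1108.4379.

\bibitem[DK]{DK} P.~Di Francesco and R.~Kedem, \emph{Proof of the combinatorial
Kirillov--Reshetikhin conjecture}, Int. Math. Res. Not. IMRN 2008, no.~7.

\bibitem[GIP]{GIP} M.~Glick, R.~Inoue and P.~Pylyavskyy, \emph{Soliton cellular automata associated
with infinite reduced words}, arXiv:1712.08989.

\bibitem[Ha]{Ha} M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of
Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, \emph{Remarks on
fermionic formula}, Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem[HKT]{HKT} G.~Hatayama, A.~Kuniba and T.~Takagi, \emph{Factorization of combinatorial $R$
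matrices and associated cellular automata}, J. Statist. Phys. \textbf{102} (2001), 843--863.

\bibitem[Hu]{Hu} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra
\textbf{226} (2000), 1011--1033.

\bibitem[JS]{JS} I.-S.~Jang and T.~Scrimshaw, \emph{Special Kirillov--Reshetikhin crystals},
arXiv:2608.27949.

\bibitem[Ka94]{Ka94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Ka05]{Ka05} M.~Kashiwara, \emph{Level zero fundamental representations over quantized affine
algebras and Demazure modules}, Publ. Res. Inst. Math. Sci. \textbf{41} (2005), 223--250.

\bibitem[KSS]{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono, \emph{A bijection between
Littlewood--Richardson tableaux and rigged configurations}, Selecta Math. (N.S.) \textbf{8} (2002),
67--135.

\bibitem[KOSTY]{KOSTY} A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi and Y.~Yamada, \emph{Crystal
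interpretation of Kerov--Kirillov--Reshetikhin bijection}, Nuclear Phys. B \textbf{740} (2006),
299--327.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and
geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 531--568.

\bibitem[Na]{Na} H.~Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of
quantum affine algebras}, Represent. Theory \textbf{7} (2003), 259--274.

\bibitem[Ok]{Ok} M.~Okado, \emph{Existence of crystal bases for Kirillov--Reshetikhin modules of type
$D$}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007), 977--1004.

\bibitem[Sc]{Sc} A.~Schilling, \emph{$X=M$ theorem: fermionic formulas and rigged configurations
under review}, MSJ Memoirs \textbf{17} (2007); arXiv:math/0512161.

\bibitem[Sh]{Sh} M.~Shimozono, \emph{Affine type $A$ crystal structure on tensor products of
rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. \textbf{15} (2002),
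151--187.

\end{thebibliography}

\end{document}
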